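\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RE}{\operatorname{Re}}

\title{Complexity of star, monotone and Hurwitz factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Transitive star factorisations are counted in every genus by a product formula
of Goulden and Jackson. We show that Hurwitz and monotone factorisations have no
comparable formula unless $\mathsf{P}=\mathsf{NP}$. Counting the factorisations
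of a permutation into a given number of transpositions is $\SP$-complete, with
or without transitivity and with or without monotonicity. We also prove that the
Witten--Kontsevich intersection numbers and the unitary Weingarten function are
$\SP$-hard to compute. Finally, we locate the passage from the easy problem to
the hard one. For monotone factorisations built from $k$ stars we give a formula
that is evaluated in polynomial time for each fixed $k$, and we show that the
problem is $\mathsf{W}[1]$-hard in $k$.
\end{abstract}

\maketitle

\section{Introduction}

In how many ways is a given permutation a product of $m$ transpositions? Hurwitz
\cite{Hur} posed this problem in 1891, with a transitivity condition, and found
a product formula for the least possible $m$. The search for formulae that hold
for all $m$, that is, in all genera, has shaped much of the subject; see the
survey \cite{GJsurvey}. For star factorisations the search has succeeded. For
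Hurwitz and monotone factorisations, every known formula valid for all
permutations and all genera has superpolynomially many terms. We prove that this
reflects the difficulty of the numbers themselves: computing them is as hard as
computing the permanent. The same holds for the intersection numbers on moduli
spaces of curves to which they are related.

Notation is fixed in Section \ref{sec:basics}, and the factorisations are
defined in Sections \ref{sec:facts} and \ref{sec:stars}. Section \ref{sec:main}
states the results, Section \ref{sec:geom} gives their geometric background and
some consequences, and Section \ref{sec:pack} introduces our main tool. The
proofs occupy Sections \ref{sec:monotone} to \ref{sec:hurwitz}, and Section
\ref{sec:open} lists some questions.

\subsection{Basics and notation}\label{sec:basics}

We follow \cite{Mac} for partitions and symmetric functions. For
$\lambda\vdash n$, let $\chi^\lambda$ be the irreducible character of $\Sym{n}$,
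let $f^\lambda$ be its degree, and put $H_\lambda=n!/f^\lambda$. The Hall inner
product satisfies $\langle s_\lambda,p_\mu\rangle=\chi^\lambda(\mu)$. The box in
row $i$ and column $j$ has \emph{content} $j-i$. We write
$\mathrm{cont}(\lambda)$ for the multiset of contents of $\lambda$, and
$C_\lambda$ for their sum. The \emph{Jucys--Murphy elements} are
$J_j=\sum_{i<j}(i\,j)$, and $[\omega]$ extracts the coefficient of $\omega$ in
the group algebra. The following result is from \cite{Juc,Mur}.

\begin{theorem}\label{thm:jm}
If $f$ is a symmetric function and $\omega\in\Sym{n}$ has cycle type $\mu$, then
\[
[\omega]f(J_1,\dots,J_n)=\sum_{\lambda\vdash n}
\frac{\chi^\lambda(\mu)}{H_\lambda}\,f(\mathrm{cont}(\lambda)).
\]
\end{theorem}

In our computational problems a permutation is given by listing its values, and
\emph{all integers in the input are written in unary}. Hardness therefore never
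comes from the size of the output. A function is \emph{$\SP$-hard} if every
function in $\SP$ can be computed in polynomial time with it as an oracle. It is
\emph{$\SP$-complete} if it also belongs to $\SP$. A polynomial-time algorithm
for a $\SP$-hard function would imply $\mathsf{P}=\mathsf{NP}$. We start from
Valiant's theorem \cite{Val} that counting the perfect matchings of a bipartite
graph is $\SP$-complete.

\subsection{Hurwitz and monotone factorisations}\label{sec:facts}

Let $\omega\in\Sym{n}$ have $\ell$ cycles. A \emph{factorisation} of $\omega$ of
length $m$ is a sequence of transpositions with
$(a_1\,b_1)\cdots(a_m\,b_m)=\omega$, where we take $a_i<b_i$. It is
\emph{transitive} if its factors generate a transitive subgroup of $\Sym{n}$,
and its \emph{genus} $g$ is then defined by $m=n+\ell-2+2g$. It is
\emph{monotone} if $b_1\le\dots\le b_m$. We consider four counting functions:
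\begin{center}
\begin{tabular}{l|cc}
 & all & transitive\\ \hline
factorisations & $F(\omega,m)$ & $F^T(\omega,m)$\\
monotone factorisations & $M(\omega,m)$ & $M^T(\omega,m)$
\end{tabular}
\end{center}

Up to normalisation, $F^T$ and $M^T$ are the \emph{single Hurwitz numbers} and
the \emph{monotone single Hurwitz numbers}. Both have product formulae in genus
zero \cite{Hur,GGN0}, and both have polynomial structure in each fixed genus
\cite{ELSV,GGN}. For fixed $\omega$, their dependence on the genus is described
in \cite{Yang}.

\subsection{Star factorisations and the hive number}\label{sec:stars}

A monotone factorisation is a concatenation of stars, one for each value taken
by the $b_i$. Coulter, Do and Moskovsky \cite{CDM} call the number of these
values the \emph{hive number}. Let $M^T_k(\omega,m)$ count the transitive
monotone factorisations with hive number $k$, so that
$M^T=\sum_{k=1}^{n-1}M_k^T$ for $n\geq2$.

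The case $k=1$ is that of transitive star factorisations. Goulden and Jackson
\cite{GJ} counted them in all genera. In the form given by F\'eray \cite{Fer},
their result says that for $\omega$ of cycle type $\mu$,
\begin{equation}\label{eq:star}
\sum_{m}M_1^T(\omega,m)\frac{u^m}{m!}
=\frac{1}{n!}\Bigl(2\sinh\frac u2\Bigr)^{n-2}\prod_i 2\sinh\frac{\mu_iu}{2}.
\end{equation}
At the other extreme,
$M^T_{n-1}(\omega,m)=[\omega]J_2\cdots J_n\,h_{m-n+1}(J_1,\dots,J_n)$. Campion
Loth and Rattan \cite{CLR} proved bijectively that this number equals
$M_1^T(\omega,m)$. They also showed that the transitive part of every symmetric
function of the $J_i$ is central, and asked which other symmetric functions have
a transitive part with a simple expression. The numbers $F^T$ and $M^T$ are the
coefficients of the transitive parts of $p_1^m$ and $h_m$, so they are the first
two cases one would like to settle.

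\subsection{Main results}\label{sec:main}

Following Wilf \cite{Wilf}, we judge a formula by the time needed to evaluate
it. Formula \eqref{eq:star} takes polynomial time. Our first result rules out
such a formula for each of the four functions above, unless
$\mathsf{P}=\mathsf{NP}$.

\begin{theorem}\label{thm:main}
Each of $F(\omega,m)$, $F^T(\omega,m)$, $M(\omega,m)$ and $M^T(\omega,m)$ is
$\SP$-complete.
\end{theorem}

All four clearly belong to $\SP$, so only hardness needs proof. We treat $M$ and
$M^T$ in Section \ref{sec:monotone}, $F$ in Section \ref{sec:congruence}, and
$F^T$ in Section \ref{sec:hurwitz}. The last case passes through the
intersection numbers of Witten and Kontsevich \cite{Wit,Kon},
\[
\langle\tau_{d_1}\cdots\tau_{d_\ell}\rangle_g
=\int_{\Mbar_{g,\ell}}\psi_1^{d_1}\cdots\psi_\ell^{d_\ell},
\qquad \sum_i d_i=3g-3+\ell,
\]
and the argument determines their complexity too.

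\begin{theorem}\label{thm:psi}
The function
$(d_1,\dots,d_\ell)\mapsto\langle\tau_{d_1}\cdots\tau_{d_\ell}\rangle_g$ is
$\SP$-hard. Conversely, it can be computed in polynomial time with a $\SP$
oracle.
\end{theorem}

Our third result shows how the difficulty grows with the hive number, starting
from the star factorisations.

\begin{theorem}\label{thm:hive}
\begin{enumerate}
\item[(i)] The number $M_k^T(\omega,m)$ is given by formula \eqref{eq:hive}
below, which can be evaluated in time $(n+m)^{O(k)}$.
\item[(ii)] Unless $\mathsf{FPT}=\mathsf{W}[1]$, it cannot be computed in time
$\varphi(k)(n+m)^{O(1)}$ for any computable function $\varphi$.
\end{enumerate}
\end{theorem}

We know of no earlier hardness result for any of these numbers. The closest work
concerns individual characters of $\Sym{n}$, which Hepler \cite{Hep} and
Ikenmeyer, Pak and Panova \cite{IPP} showed to be hard by encoding packing
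problems in them. We use packings as well. Their results do not apply directly,
since Theorem \ref{thm:jm} supplies only sums over all $\lambda$, and
transitivity adds a further inclusion--exclusion. The work lies in isolating the
packings inside these sums. We do this with a pole of maximal order for $M$ and
$M^T$, with a congruence for $F$, and by separating exponentials for $F^T$ and
the intersection numbers.

\subsection{Connections to geometry and consequences of the main
results}\label{sec:geom}

Transitive factorisations describe connected branched covers of the sphere. The
theorem of Ekedahl, Lando, Shapiro and Vainshtein \cite{ELSV} expresses their
number as an integral. If $\omega$ has cycle type $(\mu_1,\dots,\mu_\ell)$, with
$2g-2+\ell>0$ and $m=n+\ell-2+2g$, then
\begin{equation}\label{eq:elsv}
F^T(\omega,m)=m!\prod_{i=1}^\ell\frac{\mu_i^{\mu_i+1}}{\mu_i!}\;E_g(\mu),
\qquad
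E_g(\mu)=\int_{\Mbar_{g,\ell}}
\frac{1-\lambda_1+\dots\pm\lambda_g}{\prod_i(1-\mu_i\psi_i)},
\end{equation}
where the $\lambda_i$ are the Chern classes of the Hodge bundle. Thus $E_g$ is a
polynomial of degree $3g-3+\ell$, whose part of top degree is
\[
I_g(x_1,\dots,x_\ell)=\sum_{d}\langle\tau_{d_1}\cdots\tau_{d_\ell}\rangle_g\,
x_1^{d_1}\cdots x_\ell^{d_\ell}.
\]
Its coefficients are nonnegative, because the classes $\psi_i$ are nef.

Monotone factorisations govern integration over the unitary group $U(d)$. For
$d\ge n$ the \emph{Weingarten function} satisfies \cite{MN}
\begin{equation}\label{eq:wg}
\mathrm{Wg}(\omega,d)=\int_{U(d)}\prod_{i=1}^nU_{ii}\overline{U_{i\omega(i)}}\,dU
=d^{-n}\sum_{m\ge0}M(\omega,m)\Bigl(-\frac1d\Bigr)^m.
\end{equation}

\begin{corollary}\label{cor:others}
It is $\SP$-hard to compute the Hodge integral $E_g(\mu)$, the Weingarten
function $\mathrm{Wg}(\omega,d)$, or the probability that a product of $m$
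independent uniform transpositions equals $\omega$.
\end{corollary}

The first and third assertions are immediate from Theorem \ref{thm:main}, and
the second is proved in Section \ref{sec:monotone}. Theorems \ref{thm:main} and
\ref{thm:psi} also limit the recurrences that these numbers can satisfy. Unless
$\mathsf{P}=\mathsf{NP}$, there is no efficiently computable recurrence that
determines them while visiting only polynomially many states.

\subsection{Packings}\label{sec:pack}

Let $x=(x_1,\dots,x_\ell)$ be positive integers with sum $r\beta$. For
$B\subseteq[\ell]$ put $x_B=\sum_{i\in B}x_i$. A \emph{packing} is a set
partition of $[\ell]$ in which every block has $x_B=\beta$. We denote the number
of packings by $N(x,\beta)$. Note that
\begin{equation}\label{eq:hp}
\langle h_\beta^r,\,p_{x_1}\cdots p_{x_\ell}\rangle=r!\,N(x,\beta).
\end{equation}
The next lemma adapts a construction of Garey and Johnson \cite{GaJ}. The
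additional property (b) is needed in Section \ref{sec:okounkov}.

\begin{lemma}\label{lem:pack}
Given a bipartite graph with sides of equal size and no isolated vertex, one can
compute in polynomial time an even integer $r\ge4$ and polynomially bounded
positive integers $\beta$ and $x_1,\dots,x_{3r}<\beta$, with
$\sum_i x_i=r\beta$, such that
\begin{enumerate}
\item[(a)] $N(x,\beta)$ is the number of perfect matchings times an explicit
positive integer;
\item[(b)] a set partition of $[3r]$ is a packing if and only if
$\sum_Bx_B^3=r\beta^3$.
\end{enumerate}
In particular, computing $N(x,\beta)$ for such inputs is $\SP$-hard.
\end{lemma}

\begin{proof}
By adding isolated edges we may assume that the number $r$ of edges is even and
at least $4$. Label each side by $[v]$, and put $K=rv+1$ and $\ell=3r$. We create
$\ell$ items, each with an integer \emph{offset}.
\begin{itemize}
\item An edge $(i,j)$ gives one item, with offset $-K^4-K^3-jK^2-iK$.
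\item A left vertex $i$ gives $\deg(i)$ items, with offset $K^3+iK+\delta$.
\item A right vertex $j$ gives $\deg(j)$ items, with offset $K^4+jK^2-\delta$.
\end{itemize}
For each vertex, one of its items is \emph{marked} and has $\delta=1$, and the
others have $\delta=0$. The offsets $o_1,\dots,o_\ell$ sum to zero.

For any set $B$ of items, $o_B$ is a polynomial in $K$ whose coefficients are
integers of absolute value less than $K$. Hence $o_B=0$ if and only if all these
coefficients vanish. In that case $B$ contains equally many items of the three
kinds, so $|B|$ is divisible by $3$. Moreover, a triple has $o_B=0$ precisely
when it consists of an edge and one item for each of its ends, with both or
neither of these marked. In a partition into such triples, the edges that
receive marked items form a perfect matching. Each perfect matching arises from
$\prod_u(\deg(u)-1)!$ partitions, the product being over all vertices.

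Let $O=\sum_i|o_i|$ and $\Lambda=3(\ell+O)^3$, and set $x_i=\Lambda+o_i$ and
$\beta=3\Lambda$. Then $x_B=\beta$ if and only if $|B|=3$ and $o_B=0$, which
gives (a). For (b), expand
\[
\sum_Bx_B^3-r\beta^3=\Bigl(\sum_B|B|^3-27r\Bigr)\Lambda^3
+3\Lambda^2\sum_B|B|^2o_B+3\Lambda\sum_B|B|o_B^2+\sum_Bo_B^3 .
\]
The coefficients of $\Lambda^2$, $\Lambda$ and $1$ have absolute value less than
$\Lambda$. So if the left side is zero, all four coefficients are zero. The
coefficient of $\Lambda$ shows that $o_B=0$ for every block, whence $|B|\ge3$.
Then $\sum_B|B|^3\ge9\sum_B|B|=27r$, and equality forces $|B|=3$ for every
block. The converse is clear.
\end{proof}

\section{Hardness of monotone factorisations}\label{sec:monotone}

Let $G(y)=1+tzy/(1-zy)$. Expanding $G(J_1)\cdots G(J_n)$ lists each monotone
sequence of transpositions once, with weight $z^mt^k$, where $m$ is its length
and $k$ its hive number. Put
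\[
w_\lambda=\prod_{c\in\mathrm{cont}(\lambda)}G(c),\qquad
Z=\sum_\lambda\frac{w_\lambda}{H_\lambda}s_\lambda .
\]
By Theorem \ref{thm:jm}, the generating series of the monotone factorisations of
a permutation $\omega$ of type $\mu$ is $\langle Z,p_\mu\rangle$.

A monotone factorisation splits into transitive ones on the orbits of its
factors. It can be recovered from these, since monotonicity fixes the way they
are interleaved, and both length and hive number add. This expresses
$\langle Z,p_\mu\rangle$ as a sum of products over the set partitions of the
cycles of $\omega$. The exponential formula gives the same expression in terms
of $\log Z$. By induction on the number of cycles,
\begin{equation}\label{eq:logZ}
\sum_{m,k}M^T_k(\omega,m)z^mt^k=\langle\log Z,p_\mu\rangle .
\end{equation}

As functions of $z$, both $\langle Z,p_\mu\rangle$ and
$\langle\log Z,p_\mu\rangle$ have the form
\begin{equation}\label{eq:rational}
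Q(z)\prod_{0<|c|<n}(1-cz)^{-n},
\qquad\text{with $Q$ a polynomial of degree at most $2n^2$}.
\end{equation}
So after setting $t=1$, or extracting a power of $t$, we can find either
function in polynomial time from its Taylor coefficients with $m\le2n^2$.

For $c>0$, the order of the pole of $w_\lambda$ at $z=1/c$ is at most the number
$d$ of boxes of content $c$ in $\lambda$. A diagram with $d$ such boxes contains
the rectangle with $d$ rows of length $d+c$. We use this observation twice.

\begin{proposition}\label{prop:pole}
Let $\beta\ge2$, and let $\mu$ have parts $x_1,\dots,x_\ell$ with sum $r\beta$.
Then
\[
\lim_{z\to1/(\beta-1)}\bigl(1-(\beta-1)z\bigr)^r\langle\log Z,p_\mu\rangle
=(-1)^{r-1}(r-1)!\Bigl(\frac{\vartheta(t)}{\beta!}\Bigr)^rN(x,\beta),
\]
where $\vartheta(t)=t\prod_{c=1}^{\beta-2}\bigl(1+\frac{tc}{\beta-1-c}\bigr)$.
\end{proposition}

\begin{proof}
The part of $\log Z$ of degree $r\beta$ is the sum of
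\[
\frac{(-1)^{j-1}}{j}\prod_{i=1}^j
\frac{w_{\lambda^i}s_{\lambda^i}}{H_{\lambda^i}}
\]
over all sequences $\lambda^1,\dots,\lambda^j$ of nonempty partitions of total
size $r\beta$. If $\lambda^i$ has $d_i$ boxes of content $\beta-1$, then
$|\lambda^i|\ge d_i(d_i+\beta-1)\ge d_i\beta$. Equality holds throughout only
for $\lambda^i=(\beta)$. The pole at $z=1/(\beta-1)$ therefore has order less
than $r$ in every term except the one with $j=r$ and all $\lambda^i=(\beta)$.
For this partition we have $H_{(\beta)}=\beta!$ and $s_{(\beta)}=h_\beta$, and
$(1-(\beta-1)z)w_{(\beta)}$ tends to $\vartheta(t)$. Now apply \eqref{eq:hp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $M^T$ and $M$]
Take $x$ and $\beta$ from Lemma \ref{lem:pack}, and set $t=1$. By
\eqref{eq:logZ} and \eqref{eq:rational}, polynomially many values of $M^T$
determine the limit in Proposition \ref{prop:pole}, and hence $N(x,\beta)$.

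For $M$, let $\mu$ have parts $rx_1,\dots,rx_\ell$, so that $n=r^2\beta$, and
let $c=r(\beta-1)$. The only partition of $n$ with at least $r$ boxes of content
$c$ is the rectangle $\lambda$ with $r$ rows of length $r\beta$. Therefore
\[
\lim_{z\to1/c}(1-cz)^r\langle Z,p_\mu\rangle=\frac{\chi^\lambda(\mu)}{H_\lambda}
\prod_{c'\in\mathrm{cont}(\lambda),\ c'\ne c}\Bigl(1-\frac{c'}{c}\Bigr)^{-1},
\]
so polynomially many values of $M$ determine $\chi^\lambda(\mu)$. By Frobenius'
formula, with $\delta=(r-1,\dots,1,0)$,
\[
\chi^\lambda(\mu)=\sum_{\sigma\in\Sym{r}}\mathrm{sgn}(\sigma)\,
[y^{\lambda+\delta-\sigma\delta}]\,p_\mu(y_1,\dots,y_r).
\]
All exponents in $p_\mu$ and all parts of $\lambda$ are divisible by $r$, while
the entries of $\delta$ are distinct modulo $r$. So only the identity
contributes, and $\chi^\lambda(\mu)=r!\,N(x,\beta)$.
\end{proof}

By \eqref{eq:wg} and \eqref{eq:rational}, the values $\mathrm{Wg}(\omega,d)$ for
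$n\le d\le n+2n^2$ also determine $\langle Z,p_\mu\rangle$ at $t=1$, by
interpolation. This proves the second assertion of Corollary \ref{cor:others}.

\begin{proof}[Proof of Theorem \ref{thm:hive}(ii)]
\emph{Unary bin packing} asks whether items of given sizes fit into $r$ bins of
capacity $\beta$. Jansen, Kratsch, Marx and Schlotter \cite{JKMS} proved that it
is $\mathsf{W}[1]$-hard with parameter $r$. We may assume that $\beta\geq 2$ and,
by adding items of size $1$, that the sizes $x_i$ have sum $r\beta$. The
question is then whether $N(x,\beta)>0$. The coefficient of $t^r$ in the limit
of Proposition \ref{prop:pole} is $(-1)^{r-1}(r-1)!\,N(x,\beta)/\beta!^{\,r}$.
It is determined in polynomial time by the numbers $M_r^T(\omega,m)$ with
$n=r\beta$ and $m\le2n^2$.
\end{proof}

\section{A formula for factorisations with $k$ stars}\label{sec:formula}

We keep $Z$ and $w_\lambda$ as above and write partitions in Frobenius notation,
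so that $(a|b)$ is the hook $(a+1,1^b)$. We use two standard facts about the KP
hierarchy; see \cite{HB}. First, a series $\sum_\lambda c_\lambda s_\lambda$
with $c_\varnothing=1$ is a tau function if and only if it satisfies the
Giambelli relations
\begin{equation}\label{eq:giambelli}
c_{(a_1,\dots,a_d|b_1,\dots,b_d)}=\det\bigl(c_{(a_i|b_j)}\bigr)_{i,j=1}^d .
\end{equation}
Second, the product of a tau function with $e^{-p_1}$ is again a tau function.

\begin{proof}[Proof of Theorem \ref{thm:hive}(i)]
The Schur functions satisfy \eqref{eq:giambelli}, and so do their
specialisations $1/H_\lambda$. The weight $w_\lambda$ is a product of one factor
for each arm $a_i$ and one for each leg $b_i$. Hence $Z$ is a tau function, and
so is $e^{-p_1}Z$.

Let $A_{ab}$ be the coefficient of $s_{(a|b)}$ in $e^{-p_1}Z$. We have
$e^{p_1}=\sum_\lambda s_\lambda/H_\lambda$, so applying the Pieri rule to
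$e^{-p_1}(Z-e^{p_1})$ gives
\[
A_{ab}=\sum_{a'=0}^a\sum_{b'=0}^b
\frac{(-1)^{a-a'+b-b'}\,\bigl(w_{(a'|b')}-1\bigr)}
{(a-a')!\,(b-b')!\,a'!\,b'!\,(a'+b'+1)} .
\]
The essential point is that $A_{ab}$ is divisible by $t$.

Let $S$ be the matrix with entries $s_{(a|b)}$. By \eqref{eq:giambelli} and the
Cauchy--Binet formula, $e^{-p_1}Z=\det(1+AS^{\mathsf T})$. Thus
\[
\log Z=p_1+\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\operatorname{tr}(AS^{\mathsf T})^j,
\]
and the terms with $j>k$ do not contribute to $t^k$. For $n\ge2$ we obtain from
\eqref{eq:logZ} that
\begin{equation}\label{eq:hive}
M_k^T(\omega,m)=\sum_{j=1}^k\frac{(-1)^{j-1}}{j}\sum_{a,b}
\Bigl\langle\prod_{i=1}^js_{(a_i|b_i)},p_\mu\Bigr\rangle\,
[t^kz^m]\prod_{i=1}^jA_{a_ib_{i+1}} .
\end{equation}
Here $b_{j+1}=b_1$, and the inner sum is over the at most $n^{2j}$ pairs of
sequences with $\sum_i(a_i+b_i+1)=n$.

It remains to compute the inner products. The identity
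\[
1+(\xi+\eta)\sum_{a,b\geq0}s_{(a|b)}\xi^a\eta^b
=\exp\sum_{d\ge1}\frac{p_d}{d}\bigl(\xi^d-(-\eta)^d\bigr)
\]
shows that they are obtained as follows. Expand the product
\begin{equation}\label{eq:product}
\prod_{e=1}^{\ell}\sum_{i=1}^j\bigl(\xi_i^{\mu_e}-(-\eta_i)^{\mu_e}\bigr),
\end{equation}
keep the terms of positive degree in each pair $(\xi_i,\eta_i)$, and divide by
$\prod_i(\xi_i+\eta_i)$. The coefficient of $\prod_i\xi_i^{a_i}\eta_i^{b_i}$ in
the quotient is the inner product in \eqref{eq:hive}. These polynomials have at
most $(n+1)^{2j}$ terms, and all numbers that occur have polynomially many
digits. The total time is therefore $(n+m)^{O(k)}$.
\end{proof}

For $j=1$ the product \eqref{eq:product} is, up to a change of variables, the
product over the cycles in \eqref{eq:star}. Each further star costs one further
pair of variables.

\section{A congruence for unrestricted factorisations}\label{sec:congruence}

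\begin{proof}[Proof of Theorem \ref{thm:main} for $F$]
Take $x_1,\dots,x_\ell$, $\beta$ and $r$ from Lemma \ref{lem:pack}, and write
$N=N(x,\beta)$. Let $p>2\beta+\ell$ be a prime. Let $\omega$ have cycle type
$\mu$, whose parts are $x_1,\dots,x_\ell$ together with $r$ parts equal to
$p-\beta$. Thus $n=rp$. No two of the new parts fit in a block of sum $p$, so
$N(\mu,p)=r!\,N$.

By Theorem \ref{thm:jm},
\[
n!\,F(\omega,m)=\sum_{|k|\le\binom n2}\gamma_k\,k^m,\qquad\text{where }
\gamma_k=\sum_{\lambda:\,C_\lambda=k}f^\lambda\chi^\lambda(\mu).
\]
The values $F(\omega,m)$ for $m\le n(n-1)$ determine the integers $\gamma_k$,
through a Vandermonde system. We can therefore compute the integer
\[
\Sigma=\sum_{\lambda:\,p\mid C_\lambda}f^\lambda\chi^\lambda(\mu)
\,(C_\lambda/p)^\ell .
\]

Let $\rho$ be a permutation of type $(p^r)$. The integer $\chi^\lambda(\rho)$ is
a sum of $f^\lambda$ roots of unity of order dividing $p$, so
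$f^\lambda\equiv\chi^\lambda(\rho)\pmod p$. If $\chi^\lambda(\rho)\ne0$, the
Murnaghan--Nakayama rule shows that $\lambda$ is tiled by border strips of size
$p$. Each strip has $p$ consecutive contents and $p$ is odd, so
$p\mid C_\lambda$. Consequently
\begin{equation}\label{eq:cong}
\Sigma\equiv p^{-\ell}\sum_{\lambda\vdash n}
\chi^\lambda(\rho)\chi^\lambda(\mu)\,C_\lambda^\ell\pmod p ,
\end{equation}
where the right side is an integer.

The sum of all transpositions acts as $C_\lambda$ in the representation
$\lambda$. By orthogonality of characters, the sum in \eqref{eq:cong} equals
$p^rr!\,Y$, where $Y$ is the number of sequences of $\ell$ transpositions for
which $\omega\tau_1\cdots\tau_\ell$ has type $(p^r)$.

In such a sequence the number of cycles falls from $\ell+r$ to $r$, so every
factor joins two cycles. The factors therefore form a forest on the cycles of
$\omega$, with ordered edges, whose components are a packing of $\mu$.
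Conversely, every such forest arises, and an edge between cycles $i$ and $j$ can
be realised by $\mu_i\mu_j$ transpositions. By the weighted form of Cayley's
formula, the trees on a block $B$ have total weight
$p^{|B|-2}\prod_{i\in B}\mu_i$. Hence
$Y=\ell!\,r!\,N\,p^{\ell-r}\prod_i\mu_i$, and
\[
\Sigma\equiv\ell!\,r!^2\Bigl(\prod_i\mu_i\Bigr)N\pmod p .
\]
The factor multiplying $N$ is invertible modulo $p$, so we have found $N$ modulo
$p$.

We repeat this for the first $\ell$ primes above $2\beta+\ell$, which are
polynomially bounded by Chebyshev's theorem. Their product exceeds
$\ell^\ell\ge N$, so the Chinese remainder theorem gives $N$.
\end{proof}

\section{Hardness of the generating polynomial of intersection
numbers}\label{sec:okounkov}

This section proves the result that underlies Theorem \ref{thm:psi} and the
remaining case of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:Ig}
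It is $\SP$-hard to compute $I_g(x_1,\dots,x_\ell)$, given $g$ and positive
integers $x_1,\dots,x_\ell$ with $\ell\ge3$.
\end{proposition}

We rely on a formula of Okounkov. For a sequence $X=(X_1,\dots,X_j)$ of positive
integers, with indices read modulo $j$, define
\begin{gather*}
Q_X(u)=\sum_{i=1}^j\frac{(u_i-u_{i+1})^2}{4X_i},\qquad
S_X(u)=\sum_{i=1}^j(X_{i-1}+X_i)u_i,\\
A_X(w)=\prod_{i=1}^j(4\pi X_i)^{-1/2}\int_{[0,\infty)^j}
\exp\bigl(-Q_X(u)-\sqrt{3w}\,S_X(u)\bigr)\,du .
\end{gather*}
For $\ell\ge3$ put
\[
\Phi_x(w)=(2\pi)^{-\ell/2}\sqrt{x_1\cdots x_\ell}\;
\sum_{g\ge0}I_g(x)\,(24w)^{g-1+\ell/2}.
\]

\begin{theorem}[{Okounkov \cite{Oko}}]\label{thm:okounkov}
For every $w>0$,
\begin{equation}\label{eq:okounkov}
\Phi_x(w)=\sum(-1)^{j-1}\,e^{(X_1^3+\dots+X_j^3)w}\,A_X(w).
\end{equation}
The sum is over all set partitions of $[\ell]$ together with a cyclic order
$B_1,\dots,B_j$ of their blocks, and $X_i=x_{B_i}$.
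\end{theorem}

This is the main formula of \cite{Oko}, evaluated at the point $(24w)^{1/3}x$,
with the integration variables there replaced by $(12w)^{1/6}u_i$. The sum has
at most $\ell^\ell$ terms. We call $X_1^3+\dots+X_j^3$ the \emph{frequency} of a
term.

By Lemma \ref{lem:pack}(b), the packings are exactly the terms of frequency
$r\beta^3$. On the real axis these are hidden by much larger terms. On the
imaginary axis all the exponentials have modulus one and the functions $A_X$
vary slowly, so a single frequency can be filtered out.

\begin{proof}[Proof of Proposition \ref{prop:Ig}]
Take $x$, $\beta$ and $r$ from Lemma \ref{lem:pack}, with $\ell=3r$ and
$N=N(x,\beta)$. Let $x'=(\beta,\dots,\beta)$ have length $r$. Since $r$ is even,
$\Phi_x$ and $\Phi_{x'}$ are power series in $w$. They have nonnegative
coefficients and converge for all $w>0$, so they are entire. Put
\[
\theta=r\beta^3,\qquad\Omega=(r\beta)^3,\qquad D=\Omega^4,\qquad
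R=D^2,\qquad T=rR .
\]
All these numbers are polynomially bounded, and every frequency in $\Phi_x$ or
$\Phi_{x'}$ is an integer between $1$ and $\Omega$. We may assume that $\Omega$
exceeds any given absolute constant, since smaller instances can be solved
directly.

\medskip
\textbf{Step 1: the functions $A_X$ in the upper half-plane.}
For $\RE a\ge0$ and $\RE\zeta>0$ let
\[
\phi(a,\zeta)=\int_{[0,\infty)^j}\exp\bigl(-aQ_X(u)-\zeta S_X(u)\bigr)\,du .
\]
This function is continuous, and it is holomorphic where $\RE a>0$. As
$Q_X\ge0$, we have
\begin{equation}\label{eq:phibound}
|\phi(a,\zeta)|\le\prod_{i=1}^j\bigl((X_{i-1}+X_i)\RE\zeta\bigr)^{-1}.
\end{equation}
In particular, $A_X$ extends holomorphically to
$\mathbb{C}\setminus(-\infty,0]$, and \eqref{eq:okounkov} holds there. Also
$0<A_X(w)\le1$ for real $w\ge1$.

Rescaling $u$ shows that $c^j\phi(c^2,c\zeta)=\phi(1,\zeta)$ for $c>0$. Suppose
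that $0<\arg\zeta<\pi/2$. Then the left side is holomorphic in $c$ on a
neighbourhood of the sector $-\pi/4<\arg c\le0$, and continuous up to the ray
$\arg c=-\pi/4$. So the identity persists at $c=e^{-i\pi/4}$. For $\RE v>0$ we
take $\zeta=\sqrt{3iv}$ and obtain
\begin{equation}\label{eq:rotated}
|A_X(iv)|=\prod_{k=1}^j(4\pi X_k)^{-1/2}\,\bigl|\phi(-i,\sqrt{3v})\bigr| .
\end{equation}
Since $\RE\sqrt{3v}\ge\sqrt{3\RE v}$, it follows from \eqref{eq:phibound} that
$|A_X|\le1$ on the disc $\Delta=\{w:|w-iT|\le R\}$.

\medskip
\textbf{Step 2: the filter.}
Define a polynomial of degree $2D$ and a linear functional by
\[
P(y)=\Bigl(1-\frac{(y-\theta)^2}{\Omega^2}\Bigr)^D,\qquad
\LL(f)=\Bigl(P\Bigl(\frac{d}{dw}\Bigr)f\Bigr)(iT).
\]
For every real $\theta'$ and every $A$ holomorphic near $iT$,
\begin{equation}\label{eq:leibniz}
\bigl|\LL(e^{\theta'w}A)\bigr|
=\Bigl|\sum_{k=0}^{2D}\frac{P^{(k)}(\theta')}{k!}A^{(k)}(iT)\Bigr| .
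\end{equation}

Let $\theta'\ne\theta$ be a frequency and put $d=|\theta'-\theta|$, so that
$1\le d\le\Omega-1$. If $|y-\theta'|\le1/4$, then
\[
|\Omega^2-(y-\theta)^2|\le\Omega^2-d^2+\tfrac d2+\tfrac1{16}
\le\Omega^2-\tfrac7{16},
\]
and hence $|P(y)|\le e^{-\Omega^2/3}$. Cauchy's estimates give
$|P^{(k)}(\theta')|/k!\le4^ke^{-\Omega^2/3}$. On $\Delta$ they give
$|A_X^{(k)}(iT)|\le k!\,R^{-k}\le(2D/R)^k$ for $k\le2D$. As $R\ge16D$, we
conclude from \eqref{eq:leibniz} that
\begin{equation}\label{eq:off}
\bigl|\LL(e^{\theta'w}A_X)\bigr|\le2e^{-\Omega^2/3}.
\end{equation}

Now write $A_*=A_{x'}$ and $\alpha=(48\pi\beta^3T)^{-r/2}$. By
\eqref{eq:phibound} and \eqref{eq:rotated}, on $\Delta$ we have
\[
|A_*|\le\alpha\,(1-R/T)^{-r/2}=\alpha\,(1-1/r)^{-r/2}\le2\alpha .
\]
At the centre, \eqref{eq:rotated} reads
$|A_*(iT)|=\alpha\,|\mathbb{E}\,e^{iQ_{x'}(u)}|$, where the coordinates of $u$
are independent exponential variables of rate $2\beta\sqrt{3T}$. Since
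$\mathbb{E}\,Q_{x'}(u)=r/(24\beta^3T)\le1/4$, we get $|A_*(iT)|\ge3\alpha/4$.
When $\theta'=\theta$, the term $k=0$ of \eqref{eq:leibniz} is $A_*(iT)$, and
the other terms total at most
\[
\sum_{k=1}^D\binom Dk\frac{|A_*^{(2k)}(iT)|}{\Omega^{2k}}
\le2\alpha\sum_{k\ge1}\Bigl(\frac{4D^3}{R^2}\Bigr)^k
=2\alpha\sum_{k\ge1}\Bigl(\frac4D\Bigr)^k\le\frac\alpha4
\]
in absolute value. Therefore
\begin{equation}\label{eq:on}
\bigl|\LL(e^{\theta w}A_*)\bigr|\ge\alpha/2 .
\end{equation}

\medskip
\textbf{Step 3: recovering the number of packings.}
Put $\Theta=(-1)^{r-1}(r-1)!\,\LL(e^{\theta w}A_*)$. By Lemma
\ref{lem:pack}(b), the terms of frequency $\theta$ in $\Phi_x$ are the $N$
packings, each with $(r-1)!$ cyclic orders, and all of them have $X=x'$. In
$\Phi_{x'}$ only the partition into singletons has frequency $\theta$. So
\eqref{eq:off} gives
\[
|\LL(\Phi_x)-N\Theta|\le2\ell^\ell e^{-\Omega^2/3},\qquad
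|\LL(\Phi_{x'})-\Theta|\le2\ell^\ell e^{-\Omega^2/3}.
\]
Let $\varepsilon=\alpha\ell^{-\ell}/100$. Then
$\log(1/\varepsilon)=O(r\log\Omega)$ and $r\le\Omega^{1/3}$, so both errors are
at most $\varepsilon$.

Suppose that $U$ and $V$ are within $\varepsilon$ of $\LL(\Phi_x)$ and
$\LL(\Phi_{x'})$ respectively. Using \eqref{eq:on} and $N\le\ell^\ell$, we find
\[
\Bigl|\frac UV-N\Bigr|\le\frac{2\varepsilon(1+N)}{\alpha/2-2\varepsilon}<\frac12 .
\]
Thus $N$ is the integer nearest to $U/V$.

\medskip
\textbf{Step 4: computing $U$ and $V$.}
Let $\Phi=\sum_jc_jw^j$ be $\Phi_x$ or $\Phi_{x'}$. The coefficients are
nonnegative, so \eqref{eq:okounkov} gives
$c_j(4T)^j\le\Phi(4T)\le\ell^\ell e^{4\Omega T}$. Hence the tail
$\sum_{j>J}c_jw^j$ is bounded by $2^{-J}\ell^\ell e^{4\Omega T}$ for
$|w|\le2T$. By Cauchy's estimates and $T\ge2D$, the same bound holds for its
first $2D$ derivatives at $iT$. The absolute values of the coefficients of $P$
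sum to at most $5^D$. Discarding the tail therefore changes $\LL(\Phi)$ by at
most $2^{-J}5^D\ell^\ell e^{4\Omega T}$, which is less than $\varepsilon/2$ for
some $J=O(\Omega T)$.

The value of $\LL$ on the truncated series $\Phi_x$ is
$(2\pi)^{-\ell/2}\sqrt{x_1\cdots x_\ell}$ times an element of $\mathbb{Q}(i)$.
That element is computed exactly, in polynomial time, from the numbers $I_g(x)$
with $g\le J$. Polynomially many digits of the first factor then give $U$, and
$V$ is found in the same way from the numbers $I_g(x')$. We have computed $N$ in
polynomial time with an oracle for $I_g$.
\end{proof}

\section{Hurwitz numbers and intersection numbers}\label{sec:hurwitz}

Both remaining statements follow from Proposition \ref{prop:Ig} by interpolation
along a ray. Fix $g$ and positive integers $x_1,\dots,x_\ell$ with $\ell\ge3$,
and put $e=3g-3+\ell$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $F^T$]
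The function $s\mapsto E_g(sx_1,\dots,sx_\ell)$ is a polynomial of degree at
most $e$, in which the coefficient of $s^e$ is $I_g(x)$. By \eqref{eq:elsv},
each of its values at $s=1,\dots,e+1$ is obtained from one value of $F^T$, on an
input of polynomial size. These values determine $I_g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psi}]
The string equation \cite{Wit} says that
$I_g(y_1,\dots,y_\ell,0)=(y_1+\dots+y_\ell)I_g(y_1,\dots,y_\ell)$. Let
$D_1,\dots,D_\ell$ be nonnegative integers with $K=\sum_iD_i-e\ge0$. Applying
the string equation $K$ times and extracting the coefficient of
$\prod_iy_i^{D_i}$ gives
\[
\frac{\prod_iD_i!}{K!}\,\langle\tau_0^K\tau_{D_1}\cdots\tau_{D_\ell}\rangle_g
=\sum_d\langle\tau_{d_1}\cdots\tau_{d_\ell}\rangle_g
\prod_{i=1}^\ell D_i(D_i-1)\cdots(D_i-d_i+1).
\]
Take $D_i=sx_i$. The right side becomes a polynomial in $s$ of degree at most
$e$, in which the coefficient of $s^e$ is $I_g(x)$. For $s=e,\dots,2e$ the left
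side is given by a single intersection number, on an input of polynomial size.
This proves hardness.

For the converse we invert \eqref{eq:elsv}, as Kazarian and Lando do in
\cite{KL}. The polynomial $E_g$ has total degree $\sum_id_i$, so taking finite
differences gives
\[
\langle\tau_{d_1}\cdots\tau_{d_\ell}\rangle_g
=\sum_{\mu_1=1}^{d_1+1}\cdots\sum_{\mu_\ell=1}^{d_\ell+1}E_g(\mu)
\prod_{i=1}^\ell\frac{(-1)^{d_i+1-\mu_i}}{(\mu_i-1)!\,(d_i+1-\mu_i)!} .
\]
Substitute \eqref{eq:elsv} and multiply by a common denominator, which can be
taken to be a product of polynomially many factorials. The result is a sum of
values of $F^T$ with integer coefficients, each computable in polynomial time.
Its positive and negative parts both belong to $\SP$.
\end{proof}

\section{Open problems}\label{sec:open}

Our reductions need exact values, and they say nothing about approximation.
Asymptotic formulae are available for Hurwitz numbers of very high genus
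\cite{LT} and for intersection numbers of large genus \cite{GYZ}.

\begin{question}
Is there a fully polynomial randomised approximation scheme for $F^T(\omega,m)$,
for $M^T(\omega,m)$, or for the intersection numbers, valid for all inputs?
\end{question}

For any power series $G$ with $G(0)=1$, one can ask for the coefficient of
$\omega$ in the transitive part of $[z^m]\,G(zJ_1)\cdots G(zJ_n)$. Theorem
\ref{thm:main} shows that this is hard for $G(y)=e^y$ and $G(y)=1/(1-y)$. It is
easy for $G(y)=1+y$, where the transitive part is the sum of the $n$-cycles if
$m=n-1$ and is zero otherwise.

\begin{question}
Is the problem $\SP$-hard for every rational function $G\in\mathbb{Q}(y)$ with
$G(0)=1$ that is not a polynomial of degree at most one?
\end{question}

Finally, the intersection numbers used in Section \ref{sec:hurwitz} contain many
insertions of $\tau_0$.

\begin{question}
Does Theorem \ref{thm:psi} remain true when every $d_i$ is at least $2$?
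\end{question}

\begin{thebibliography}{JKMS13}

\bibitem[CDM23]{CDM} X.~Coulter, N.~Do and E.~Moskovsky, Integration on complex
Grassmannians, deformed monotone Hurwitz numbers, and interlacing phenomena,
arXiv:2308.04015, 2023.

\bibitem[CLR24]{CLR} J.~Campion Loth and A.~Rattan, Centrality of star and
monotone factorisations, arXiv preprint, 2024.

\bibitem[ELSV01]{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro and A.~Vainshtein,
Hurwitz numbers and intersections on moduli spaces of curves, \emph{Invent.
Math.} 146 (2001), 297--327.

\bibitem[F\'er12]{Fer} V.~F\'eray, Partial Jucys--Murphy elements and star
factorizations, \emph{European J. Combin.} 33 (2012), 189--198.

\bibitem[GaJ79]{GaJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and
Intractability}, Freeman, 1979.

\bibitem[GGN13a]{GGN0} I.~P. Goulden, M.~Guay-Paquet and J.~Novak, Monotone
Hurwitz numbers in genus zero, \emph{Canad. J. Math.} 65 (2013), 1020--1042.

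\bibitem[GGN13b]{GGN} I.~P. Goulden, M.~Guay-Paquet and J.~Novak, Polynomiality
of monotone Hurwitz numbers in higher genera, \emph{Adv. Math.} 238 (2013),
1--23.

\bibitem[GJ09]{GJ} I.~P. Goulden and D.~M. Jackson, Transitive powers of
Young--Jucys--Murphy elements are central, \emph{J. Algebra} 321 (2009),
1826--1835.

\bibitem[GJ14]{GJsurvey} I.~P. Goulden and D.~M. Jackson, Transitive
factorizations of permutations and geometry, arXiv:1407.7568, 2014.

\bibitem[GYZ26]{GYZ} J.~Guo, D.~Yang and D.~Zagier, On uniform large genus
asymptotics of Witten's intersection numbers, arXiv:2603.15233, 2026.

\bibitem[HB21]{HB} J.~Harnad and F.~Balogh, \emph{Tau Functions and their
Applications}, Cambridge University Press, 2021.

\bibitem[Hep94]{Hep} C.~T. Hepler, \emph{On the complexity of computing
characters of finite groups}, Master's thesis, University of Calgary, 1994.

\bibitem[Hur91]{Hur} A.~Hurwitz, \"Uber Riemann'sche Fl\"achen mit gegebenen
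Verzweigungspunkten, \emph{Math. Ann.} 39 (1891), 1--60.

\bibitem[IPP24]{IPP} C.~Ikenmeyer, I.~Pak and G.~Panova, Positivity of the
symmetric group characters is as hard as the polynomial time hierarchy,
\emph{Int. Math. Res. Not.} (2024).

\bibitem[JKMS13]{JKMS} K.~Jansen, S.~Kratsch, D.~Marx and I.~Schlotter, Bin
packing with fixed number of bins revisited, \emph{J. Comput. System Sci.} 79
(2013), 39--49.

\bibitem[Juc74]{Juc} A.-A.~A. Jucys, Symmetric polynomials and the center of the
symmetric group ring, \emph{Rep. Math. Phys.} 5 (1974), 107--112.

\bibitem[KL07]{KL} M.~E. Kazarian and S.~K. Lando, An algebro-geometric proof of
Witten's conjecture, \emph{J. Amer. Math. Soc.} 20 (2007), 1079--1089.

\bibitem[Kon92]{Kon} M.~Kontsevich, Intersection theory on the moduli space of
curves and the matrix Airy function, \emph{Comm. Math. Phys.} 147 (1992), 1--23.

\bibitem[LT26]{LT} B.~Louf and L.~Teyssier, Very high genus double Hurwitz
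numbers via mixing times, arXiv:2610.16818, 2026.

\bibitem[Mac95]{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MN13]{MN} S.~Matsumoto and J.~Novak, Jucys--Murphy elements and unitary
matrix integrals, \emph{Int. Math. Res. Not.} (2013), 362--397.

\bibitem[Mur81]{Mur} G.~E. Murphy, A new construction of Young's seminormal
representation of the symmetric groups, \emph{J. Algebra} 69 (1981), 287--297.

\bibitem[Oko02]{Oko} A.~Okounkov, Generating functions for intersection numbers
on moduli spaces of curves, \emph{Int. Math. Res. Not.} (2002), 933--957.

\bibitem[Val79]{Val} L.~G. Valiant, The complexity of computing the permanent,
\emph{Theoret. Comput. Sci.} 8 (1979), 189--201.

\bibitem[Wil82]{Wilf} H.~S. Wilf, What is an answer?, \emph{Amer. Math. Monthly}
89 (1982), 289--292.

\bibitem[Wit91]{Wit} E.~Witten, Two-dimensional gravity and intersection theory
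on moduli space, \emph{Surv. Differ. Geom.} 1 (1991), 243--310.

\bibitem[Yan25]{Yang} C.~Yang, The structures of simple Hurwitz numbers and
monotone Hurwitz numbers with varying genus, arXiv:2503.01920, 2025.

\end{thebibliography}

\end{document}
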